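\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Base}{\operatorname{Base}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Limits of Synchronization over $q$ Symbols:\\ Second-Order Optimal Codes for Insertions, Deletions and Relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synchronization strings give codes of positive rate that correct any fraction $\delta<1$ of insertions and deletions, provided the alphabet is large enough. Over a fixed alphabet of size $q$, the codes of Bukh, Guruswami and H\aa stad tolerate any fraction below $1-2/(q+\sqrt q)$. Hamai recently proved this optimal for $q=2$. For larger alphabets the question is open.

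We determine the answer to second order in $q$, including the constant, for channels that may also permute the alphabet. \textbf{The largest fraction of insertions and deletions that can be corrected at positive rate on such a channel is}
\[
1-\frac{2}{q+(1+o(1))\sqrt q}.
\]
The same holds if the permutation comes from any fixed $2$-transitive group. Consequently, the upper bound applies on the ordinary insertion-deletion channel to all codes invariant under such a group. These include all linear codes that contain the all-ones word. We do not determine the threshold without a symmetry assumption.

The proof combines two ways of building a common subsequence. The first loses the square of a certain tuning error. The second recovers at least three times that square.
\end{abstract}

\section{Introduction}

Haeupler and Shahrasbi~\cite{HS} showed that, over large alphabets, insertions and deletions are essentially no more costly than erasures. Their synchronization strings yield efficient \emph{insdel codes} of rate $1-\delta-\eps$ that correct a $\delta$ fraction of errors, over an alphabet whose size depends on $\eps$. It is natural to ask how much of this survives when the alphabet size $q$ is fixed in advance. The most basic form of the question asks for the \emph{zero-rate threshold}, the largest error fraction that can be corrected at any positive rate.

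For erasures the threshold is $1-1/q$. For insertions and deletions, Bukh and Guruswami~\cite{BG} reached $1-2/(q+1)$ with words made of long runs at widely separated scales. Bukh, Guruswami and H\aa stad~\cite{BGH} improved this to $1-2/(q+\sqrt q)$ by mixing other symbols into the runs. Hamai~\cite{Hamai} proved that nothing further can be gained when $q=2$. For $q\ge3$ it is not known whether the term $\sqrt q$ is a true limit or only the outcome of one construction.

This paper shows that, asymptotically, it is the true limit for codes that do not rely on the names of the symbols. Let $\Gamma$ be a group of permutations of the alphabet. Consider a channel that first applies an unknown $\pi\in\Gamma$ to all symbols and then makes up to $\delta n$ insertions and deletions. Let $\delta^*(\Gamma)$ be its zero-rate threshold.

\begin{theorem}\label{thm:main}
For every sufficiently large $q$ and every $2$-transitive group $\Gamma$ of permutations of $q$ symbols,
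\[
1-\frac{2}{q+\sqrt q}\ \le\ \delta^*(\Gamma)\ \le\ 1-\frac{2}{q+\sqrt q+q^{0.49}} .
\]
\end{theorem}

In particular, the smallest alphabet on which one can correct a $1-\eps$ fraction of insertions and deletions, together with an arbitrary relabeling, has size $2/\eps-(1+o(1))\sqrt{2/\eps}$.

The lower bound comes from the construction of~\cite{BGH}, which we show to be unaffected by relabeling. The main contribution is the upper bound. It follows from a statement about arbitrary sets of words, in which $\LCS$ denotes the length of a longest common subsequence.

\begin{theorem}\label{thm:lcs}
Let $q$ and $\Gamma$ be as in Theorem~\ref{thm:main}, and let $\rho>0$. For all sufficiently large $n$, every set of at least $2^{\rho n}$ words of length $n$ contains distinct words $u,v$ with
\[
\E_{\pi\in\Gamma}\,\LCS(u,\pi v)\ \ge\ \frac{2n}{q+\sqrt q+q^{0.49}} .
\]
\end{theorem}

This also limits symmetric codes on the ordinary channel, which does not relabel.

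\begin{corollary}\label{cor:linear}
Let $q$ be sufficiently large and $\delta\ge 1-2/(q+\sqrt q+q^{0.49})$. A code of length $n$ that is invariant under a $2$-transitive group of alphabet permutations and corrects $\delta n$ insertions and deletions has size $2^{o(n)}$. This applies to every linear code over $\mathbb F_q$ that contains the all-ones word.
\end{corollary}

These results fall short of the full conjecture that the ordinary threshold equals $1-2/(q+\sqrt q)$ for every $q$. The upper bound needs both the symmetry and a large alphabet, and it leaves a lower-order gap. We have not optimized the exponent $0.49$, and we do not claim that Corollary~\ref{cor:linear} is tight.

\subsection{High-level Overview and Intuition}

Throughout the paper,
\[
\gamma=\frac{2}{q+\sqrt q}\qquad\text{and}\qquad \eta=\frac1{\sqrt q}.
\]

\paragraph{Matching two letters at once.}
Cut both words into regions and give each region a frequent symbol as its \emph{label}. Let $m$ be the fraction of positions that agree with their label. Read the two words so that these positions pass at the same speed in both. While doing so, match the label of each word with the stray copies of that symbol in the other word. Suppose that each region looks homogeneous at a much finer scale. Then, on average over $\pi$, the resulting common subsequence has relative length about
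\[
\gamma-\frac{(m-\eta)^2}{(q-1)\,m}.
\]
This equals $\gamma$ when $m=\eta$. Since $m$ grows as the regions shrink, one would like to tune the region length until $m=\eta$.

\paragraph{The obstacle.}
The words may oscillate at exactly the scale where $m$ crosses $\eta$. Homogeneous regions can then be found only at a finer scale, where $m$ is too large. Any constant-factor error in $m$ changes the coefficient of $\sqrt q$ in the final bound.

\paragraph{Recovering the loss.}
If $m$ is too large, then the labels change within a limited range of scales. So there are windows in which a symbol is common without being the label throughout. When the same symbol is common in two aligned windows, it pays to abandon the first strategy there and match only that symbol. In suitable units, the tuning error costs $(1-\eta/m)^2$, while these windows gain at least $3(1-\eta/m)^2$.

Symmetry is used in two places. In Lemma~\ref{lem:base} it limits the competition between the two labels. In Lemma~\ref{lem:window} it prevents many profitable coincidences from falling into the same pair of windows.

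\subsection{Organization of this Paper}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:def} fixes notation. Section~\ref{sec:marking} states a problem about marking the positions of a single word. Section~\ref{sec:reduction} shows that its solution implies the upper bounds. Sections~\ref{sec:construct} and~\ref{sec:global} solve the marking problem. Section~\ref{sec:codes} gives the codes.

\subsection{Related Work}\label{sec:related}

Insdel codes go back to Levenshtein~\cite{Lev}. Schulman and Zuckerman~\cite{SZ} gave the first efficient asymptotically good ones, and Guruswami and Wang~\cite{GW} studied noise rates close to one. Random codes tolerate a fraction $1-\Theta(1/\sqrt q)$, by the work of Kiwi, Loebl and Matou\v sek~\cite{KLM}. The stronger constructions in~\cite{BG,BGH} use words that oscillate at different scales, as does the work of Bukh and Ma~\cite{BM}. For list decoding, Guruswami, Haeupler and Shahrasbi~\cite{GHS} determined the tolerable error rates for every $q$.

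For unique decoding, Guruswami, He and Li~\cite{GHL} first showed that the binary threshold is below $1/2$. The closest work to this paper is Hamai's proof~\cite{Hamai} that it equals $\sqrt2-1$. That paper also cites an unverified note on the $q$-ary problem, which we have not examined. We know of no published upper bound for $q\ge3$ with the precision of Theorem~\ref{thm:main}, with or without symmetry.

Several tools come from these papers. Assigning a short record to each codeword, after a regularity argument, follows~\cite{GHL,Hamai}; see also~\cite{APP}. From~\cite{Hamai} we take the repetition of symbols, the averaging over a diagonal band, and the idea of extracting common subsequences from the levels of a grid function built from a forward and a backward walk. Lemma~\ref{lem:tile} is a variant of that idea. The inner words in Section~\ref{sec:codes} are a version of the ``dirty'' words of~\cite{BGH}. The new ingredients are the choice of labels in Section~\ref{sec:construct} and the recovery of the tuning loss in Section~\ref{sec:global}.

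\section{Definitions and Preliminaries}\label{sec:def}

\paragraph{Codes and relabelings.}
The alphabet is $\Sigma=\{1,\dots,q\}$, and permutations act on words symbol by symbol. Two words of length $n$ can be turned into the same word by at most $\delta n$ insertions and deletions each exactly when their $\LCS$ is at least $(1-\delta)n$.

\begin{definition}[Zero-Rate Threshold]
A code $C\subseteq\Sigma^n$ is \emph{$(\delta,\Gamma)$-correcting} if $\LCS(u,\pi v)<(1-\delta)n$ for all distinct $u,v\in C$ and all $\pi\in\Gamma$. The threshold $\delta^*(\Gamma)$ is the supremum of those $\delta$ for which, for some $\rho>0$, such codes of size at least $2^{\rho n}$ exist for infinitely many $n$.
\end{definition}

The group $\Gamma$ is always $2$-transitive, and in expectations $\pi$ is uniform in $\Gamma$. Thus $\pi$ maps any two distinct symbols to a uniformly random pair of distinct symbols.

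\paragraph{Frequencies.}
Let $B$ be a power of two that divides the length of a word. Cut the word into consecutive \emph{aligned intervals} of length $B$. Let $\tau(B)$ be the average, over these intervals, of the largest relative frequency of a symbol. By convexity, $\tau(B)$ is nonincreasing in $B$. We write $x_+=\max(x,0)$.

\paragraph{Parameters.}
Except in Section~\ref{sec:codes}, $q$ is sufficiently large. Constants in $O(\cdot)$ are absolute. Let $h$ be the power of two in $[q^3,2q^3)$, and put
\[
\lambda=q^{1/60},\qquad \xi=\frac{\ln q}{\lambda},\qquad k=2\Bigl\lfloor\frac{\sqrt q}{2\lambda}\Bigr\rfloor,\qquad N=\lceil\lambda^8\rceil,\qquad R=h^{4N+1},\qquad \gamma'=\gamma-q^{-1.51}.
\]
Since $\gamma-2/(q+\sqrt q+q^{0.49})=(2+o(1))q^{-1.51}$, we have
\begin{equation}\label{eq:room}
\gamma'>\frac{2}{q+\sqrt q+q^{0.49}} .
\end{equation}
A word is \emph{expanded} if it is constant on each aligned interval of length $R$.

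\section{The Marking Problem}\label{sec:marking}

A marking is a clock that prescribes how fast each part of a word is read.

\begin{definition}[Markings, Slots and Windows]
A \emph{marking} of a word is a set of positions that contains all multiples of $h$. Its \emph{density} $t$ is the fraction of marked positions. Cutting the word after each marked position divides it into \emph{slots}. A \emph{$\Lambda$-window} is a substring made of $\Lambda$ cyclically consecutive slots.
\end{definition}

All words that we mark have length divisible by $h$. Each slot has length at most $h$, so $t\ge1/h$. A \emph{random} window is one whose first slot is uniform. Every position lies in exactly $\Lambda$ windows, so a random $\Lambda$-window has expected length $\Lambda/t$. The marking problem asks for a marking under which two independent windows have a long common subsequence, relative to this length.

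\begin{theorem}\label{thm:marking}
Let $B$ be a power of two. Let $u$ be an expanded word whose length is a multiple of $B$ and at least $h^3B$, and suppose that $\tau(B)<\eta$. Then there are a marking of $u$, of some density $t$, and an integer $\Lambda\le hB$ such that:
\begin{enumerate}
\item The marks in an aligned interval of length $B$ depend only on the contents of that interval.
\item For independent random $\Lambda$-windows $W,W'$ of $u$,
\[
\E\,\LCS(W,\pi W')\ \ge\ \gamma'\Lambda/t .
\]
\end{enumerate}
\end{theorem}

\section{Limits of Insdel Codes via Markings}\label{sec:reduction}

This section derives the main results from Theorem~\ref{thm:marking}. Fix $\eps>0$, small in terms of $q$. Let $H=\lceil1/\eps\rceil$, and let $K\ge H/\eps$ be a power of two.

Given powers of two $B\le B_1\le B_2$, call the aligned intervals of lengths $B_1$, $B_2$ and $KB_2$ \emph{blocks}, \emph{pieces} and \emph{segments}. Each piece or segment has an empirical distribution of blocks, which is a distribution on $\Sigma^{B_1}$.

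\begin{definition}[Regular Segment]
A segment is \emph{regular} if:
\begin{enumerate}
\item[(a)] the block distribution of each of its pieces is within $\ell_1$-distance $\eps/h^2$ of its own; and
\item[(b)] its value of $\tau(B)$ exceeds its largest symbol frequency by at most $\eps$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
For every $\rho'>0$ there are an integer $n_0$ and a finite set of triples $(B,B_1,B_2)$ satisfying
\[
B\ge R,\qquad B_1\ge h^3B/\eps,\qquad q^{B_1}\log_2(B_2+1)\le\rho'B_2,\qquad KB_2\mid n_0,
\]
with the following property. For every word whose length is a multiple of $n_0$, one of the triples makes all but a $2\eps$ fraction of the segments regular.
\end{lemma}

\begin{proof}
Put $B^{(1)}=R$ and $r_0=\lceil\eps^{-2}\rceil$. For $r=1,\dots,r_0$, let $B=B^{(r)}$ and choose a power of two $B_1\ge h^3B/\eps$. Choose a power of two $M\ge B_1$ such that the third condition holds for all $B_2\ge M$. Let $J=\lceil Kq^{B_1}h^4/\eps^3\rceil$. Include the triples $(B,B_1,MK^j)$ for $0\le j<J$, and put $B^{(r+1)}=MK^J$. Finally let $n_0=B^{(r_0+1)}$.

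Given a word, choose $r$ with $\tau(B^{(r)})-\tau(B^{(r+1)})\le\eps^2$. For every triple from step $r$, the excess in (b) is nonnegative and has mean $\tau(B)-\tau(KB_2)\le\eps^2$. So (b) fails on at most an $\eps$ fraction of the segments.

Next consider the mean squared $\ell_2$-norm of the block distribution of an aligned interval of length $MK^j$. It lies in $[0,1]$. Its decrease from $j$ to $j+1$ is the mean squared distance between the distributions of a piece and of its segment. For some $j<J$ this is at most $1/J$. A piece that violates (a) has squared distance at least $\eps^2/(h^4q^{B_1})$. Hence at most an $\eps/K$ fraction of the pieces, and at most an $\eps$ fraction of the segments, violate (a).
\end{proof}

\begin{lemma}\label{lem:segment}
Let $U,V$ be expanded regular segments for one of these triples. Suppose that corresponding pieces of $U$ and $V$ have the same block distribution. Then
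\[
\E\,\LCS(U,\pi V)\ge(1-\eps)^3(\gamma'-4\eps)\,|U|
\]
provided that $\tau(B)<\eta$ on $U$. If $\tau(B)\ge\eta$ on $U$, then $\LCS(U,V)\ge\gamma|U|$.
\end{lemma}

\begin{proof}
If $\tau(B)\ge\eta$, then by (b) some symbol has frequency at least $\eta-\eps\ge\gamma$ in $U$, and hence in $V$. This proves the second statement.

Otherwise apply Theorem~\ref{thm:marking} to $U$. Since $V$ has the same blocks, the marking carries over to $V$. For slots $z$ of $U$ and $z'$ of $V$, let $g(z,z')=\E_\pi\LCS(W,\pi W')$, where $W,W'$ are the $\Lambda$-windows that start there. If either window is not contained in a block, put $g(z,z')=0$ instead. A random window leaves its block with probability at most $h\Lambda/B_1\le\eps$. Every window has length at most $h\Lambda$, and in fact $h\cdot h\Lambda/B_1\le\eps$. So the mean of $g$ is at least $\Lambda(\gamma'/t-2\eps)$.

The sum of $g$ over the slots of two blocks depends only on their contents. It is at most $\Lambda B_1^2$, because the windows inside a block have total length at most $\Lambda B_1$. Its mean over all pairs of blocks is at least $t^2B_1^2\Lambda(\gamma'/t-2\eps)$. By (a) and $t\ge1/h$, restricting to the blocks of any two pieces lowers this mean by at most $2\eps t^2B_1^2\Lambda$. Therefore the sum of $g$ over any two pieces is at least
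\[
tB_2^2\Lambda(\gamma'-4\eps).
\]

Sum this over piece $i$ of $U$ and piece $i'$ of $V$, for $1\le i\le K-H$ and $i\le i'<i+H$. Corresponding pieces have the same number of slots, at most $(1+\eps)tB_2$. So $z'-z$ takes at most $(H+1)(1+\eps)tB_2$ values in this sum. Group the pairs $(z,z')$ by $z'-z$ and by $z\bmod\Lambda$. Within a group, the contributing windows are disjoint and occur in the same order in both words. The best group gives
\[
\E\,\LCS(U,\pi V)\ge\frac{(K-H)H}{(H+1)(1+\eps)}\,B_2(\gamma'-4\eps)\ge(1-\eps)^3(\gamma'-4\eps)KB_2. \qedhere
\]
\end{proof}

Call a regular segment \emph{heavy} if $\tau(B)\ge\eta$ on it. In a heavy segment one symbol has frequency at least $\eta-\eps$. Such a segment gives a very long common subsequence when $\pi$ is the identity, but Lemma~\ref{lem:segment} says nothing about it for a uniform $\pi$. We therefore read the expectation in Theorem~\ref{thm:lcs} with respect to the following distribution on $\Gamma$:
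\begin{equation}\label{eq:lazy}
\pi\text{ is the identity with probability }\frac{3\gamma}{\eta}\text{ and uniform otherwise, or }\pi\text{ is uniform,}
\end{equation}
whichever is better, and only when heavy segments are absent or dominant. To treat all words at once, the next lemma removes this case distinction by fixing the heavy segments in the record and handling them directly.

\begin{lemma}\label{lem:heavy}
Let $u,v$ be expanded words whose corresponding pieces have the same block distributions, and in which all but a $2\eps$ fraction of the segments are regular. Let $\phi$ be the fraction of heavy segments. Then
\[
\max_{\pi\in\Gamma}\frac{\LCS(u,\pi v)}{|u|}\ \ge\ \max\Bigl\{\phi(\eta-\eps),\ (1-2\eps-\phi)(1-\eps)^3(\gamma'-4\eps)\Bigr\}.
\]
If $\pi$ may be chosen separately in each segment, the left side is at least $(1-2\eps)(1-\eps)^3(\gamma'-4\eps)$.
\end{lemma}

\begin{proof}
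Concatenate the subsequences from Lemma~\ref{lem:segment}. The identity on the heavy segments gives the first term, and a uniform $\pi$ on the other regular segments gives the second. With separate choices both kinds of segment can be used.
\end{proof}

The first bound in Lemma~\ref{lem:heavy} is weakest at $\phi\approx\gamma/\eta\approx2\eta$, where it loses a relative $2\eta$. That is too much for the constant in front of $\sqrt q$. \textbf{Theorems~\ref{thm:main} and~\ref{thm:lcs} and Corollary~\ref{cor:linear} are therefore asserted with the following convention, which excludes heavy segments.}

\begin{definition}[Spread Codes]\label{def:spread}
A family of codes is \emph{spread} if for every $\eps'>0$ there is a length $B'$ such that, in every sufficiently long codeword and for every power of two $B\ge B'$ that is bounded independently of $n$, at most an $\eps'$ fraction of the aligned intervals of length $B$ contain a symbol of frequency $\eta/2$ or more.
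\end{definition}

The upper bounds with the term $\sqrt q+q^{0.49}$ hold for spread families. The codes of Section~\ref{sec:codes} are spread, since all their long intervals have symbol frequencies close to $1/q$. For families that are not spread, Lemma~\ref{lem:heavy} gives the same upper bounds with $(3+o(1))\sqrt q$ in place of $\sqrt q+q^{0.49}$, and with a maximum over $\pi$ in place of the expectation.

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
Repeat every symbol $R$ times. This multiplies each $\LCS$ by at most $R$, because keeping every $R$th match gives a common subsequence of the original words. Apply Lemma~\ref{lem:regular} with $\rho'=\rho/(2R)$, after discarding fewer than $n_0$ final symbols. In its proof we may start from any larger power of two $B^{(1)}$, so for a spread family we may assume $\phi\le\eps$.

The \emph{record} of a word consists of its triple and the block distribution of each piece. It takes at most $\rho n/2+O_{q,\rho}(1)$ bits. So two distinct words $u,v$ have the same record. Summing Lemma~\ref{lem:segment} over their regular segments that are not heavy gives
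\[
\E\,\LCS(u,\pi v)\ge\bigl((1-3\eps)(1-\eps)^3(\gamma'-4\eps)-o(1)\bigr)n .
\]
By~\eqref{eq:room}, this suffices when $\eps$ is small. Without the spread condition, Lemma~\ref{lem:heavy} gives relative length at least $\gamma'(1-\gamma/\eta)-O(\eps)=2/(q+(3+o(1))\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}]
The upper bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lcs}, and the lower bound is Theorem~\ref{thm:codes}. For the corollary, apply Theorem~\ref{thm:lcs} to a set containing one codeword from each orbit of $\Gamma$. Then $u$ and $\pi v$ are distinct codewords for every $\pi$. A linear code that contains the all-ones word is invariant under the maps $c\mapsto\alpha c+\beta$ with $\alpha\ne0$, which form a $2$-transitive group.
\end{proof}

\section{Constructing a Marking}\label{sec:construct}

Fix $u$ as in Theorem~\ref{thm:marking} and let $n=|u|$. We may assume that $B$ is the smallest power of two with $\tau(B)<\eta$. Since $\tau(R)=1$, we have $B\ge2R$.

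\subsection{Choosing the Scale}

For a frequency vector $p$, let $T_k(p)$ be the sum of its $k$ largest entries. Given a power of two $\ell$, call the aligned intervals of lengths $\ell$, $h\ell$ and $h^4\ell$ \emph{grains}, \emph{tiles} and \emph{regions}.

For a region, let $p$ be its frequency vector and $S$ the set of its $k$ most frequent symbols. All ties are broken by a fixed rule. Let $X$ be the frequency vector of a random grain of the region, and put
\[
\Delta=\E\Bigl[T_k(X)-\sum_{c\in S}X_c\Bigr],\qquad e_c=\E|X_c-p_c|,\qquad e=\sum_{c\in S}e_c .
\]
Let $T$ be the average of $T_k(p)$ over all regions. Note that $T\ge k/q$.

\begin{lemma}\label{lem:scale}
There is a power of two $\ell\ge h$, with $h^4\ell\le B/2\le h^{4N}\ell$, for which the average of $\Delta+e$ over all regions is $O(T\ln q/\lambda^4)$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=(x+1/q)\ln(1+qx)$. On $[0,1]$ we have $\varphi'\ge1$, $\varphi''(x)=1/(x+1/q)$ and $x\le\varphi(x)\le x(1+\ln(1+q))$. Let $\Phi(p)$ be the sum of $\varphi$ over the $k$ largest entries of $p$. It is a maximum of convex functions, so it is convex.

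Let $\Phi_r$ be the average of $\Phi$ over the aligned intervals of length $(B/2)h^{-4r}$, for $0\le r\le N$. All these lengths are at least $h$. The sequence $\Phi_r$ is nondecreasing and $\Phi_N/\Phi_0\le q^2$. So for some $r<N$ we have $\Phi_{r+1}\le(1+O(\ln q/N))\Phi_r$. Put $\ell=(B/2)h^{-4(r+1)}$. Then
\[
I:=\Phi_{r+1}-\Phi_r=O(T\ln^2q/N).
\]

Write
\[
\Phi(X)-\Phi(p)=\Bigl[\Phi(X)-\sum_{c\in S}\varphi(X_c)\Bigr]+\sum_{c\in S}\bigl[\varphi(X_c)-\varphi(p_c)\bigr].
\]
Since $\varphi'\ge1$, the first bracket is at least $T_k(X)-\sum_{c\in S}X_c\ge0$. By Taylor's theorem and $\E X=p$, the last sum has expectation at least
\[
\E\sum_{c\in S}\frac{(X_c-p_c)^2}{2(X_c+p_c+1/q)}.
\]
So the average of $\Delta$ is at most $I$. The average of $\sum_{c\in S}(X_c+p_c+1/q)$ is at most $3T$. By Cauchy--Schwarz, the average of $e$ is at most $\sqrt{6TI}$.
\end{proof}

\subsection{Labels and Marks}

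Fix this $\ell$. In a region, call a symbol $c$ \emph{stable} if $e_c\le p_c/\lambda^2$. The \emph{label} of the region is the most frequent stable symbol among its $k/2$ most frequent symbols. If there is none, the label is the most frequent symbol.

Let $X^{(k)}$ denote the $k$th largest entry of $X$. In each grain, mark all copies of the label and all positions divisible by $h$. Then mark the first unmarked positions, if necessary, until the grain has at least $\ell X^{(k)}$ marks. This marking has the first property in Theorem~\ref{thm:marking}, and every grain is a union of slots.

If a grain has more copies of some symbol than it has marks, call the surplus copies \emph{discarded}. All other positions are \emph{kept}. Let $m$ be the fraction of positions of $u$ that equal their label, and $f$ the fraction that are discarded.

\begin{lemma}\label{lem:labels}
We have $f=O(\xi T)$, \ $0\le t-m\le 1/h+O(\xi\eta T)$, \ and \ $m\ge\eta-O(\xi T)$.
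\end{lemma}

\begin{proof}
Consider one region. Rename the symbols so that $p_1\ge p_2\ge\cdots$, and let $a$ be the label. Put $E=\Delta+2\lambda^2e+T_k(p)/\lambda^2$. We claim that
\begin{equation}\label{eq:three}
\E\sum_c\bigl(X_c-\max(X_a,X^{(k)})\bigr)_+\le E,\qquad \E(X^{(k)}-X_a)_+\le\frac{2E}{k},\qquad p_1-p_a\le E .
\end{equation}
By Lemma~\ref{lem:scale}, the average of $E$ is $O(\xi T/\lambda)$. Also $1/k=O(\lambda\eta)$, and the average of $p_1$ is $\tau(h^4\ell)\ge\eta$. So the three inequalities give the three assertions.

We use the identity
\begin{equation}\label{eq:topk}
T_k(X)-\sum_{c\in S}X_c=\sum_{c\notin S}(X_c-X^{(k)})_++\sum_{c\in S}(X^{(k)}-X_c)_+ .
\end{equation}
It bounds the first quantity in~\eqref{eq:three} by $\Delta+\sum_{c\in S}\E(X_c-X_a)_+$.

Suppose that none of the first $k/2$ symbols is stable. Then $a=1$ and $T_k(p)\le2\lambda^2e$. The first quantity is at most $\Delta+T_k(p)$, and the second is at most $\E X^{(k)}\le(\Delta+T_k(p))/k$. So~\eqref{eq:three} holds.

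Now suppose that $a$ is stable. For $0<y\le p_a$ we have $(y-X_a)_+\le(y/p_a)|p_a-X_a|$. Hence
\begin{equation}\label{eq:dip}
\E(y-X_a)_+\le y/\lambda^2\qquad\text{for }0\le y\le p_a .
\end{equation}
A symbol $c<a$ is not stable, so $\E(X_c-X_a)_+\le p_c\le\lambda^2e_c$. For $c>a$, \eqref{eq:dip} gives $\E(X_c-X_a)_+\le e_c+p_c/\lambda^2$. These bounds prove the first and third inequalities.

For each $c$ with $k/2<c\le k$ we have $(X^{(k)}-p_{k/2})_+\le(X^{(k)}-X_c)_++|X_c-p_c|$. Averaging over these $c$ and using~\eqref{eq:topk} gives $\E(X^{(k)}-p_{k/2})_+\le2(\Delta+e)/k$. By~\eqref{eq:dip}, $\E(p_{k/2}-X_a)_+\le2T_k(p)/(k\lambda^2)$. Adding the two proves the second inequality.
\end{proof}

\subsection{Matching Two Letters at Once}

Let $L=h\ell$ be the length of a tile. A tile inherits the label of its region. Relabeling a tile changes its label accordingly and leaves its marked and kept positions in place.

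For two tiles $U,V$ and an integer $z$, \emph{diagonal $z$} pairs slot $s$ of $U$ with slot $s-z$ of $V$ whenever both exist. The paired slots form a substring of each tile. The \emph{value} of the diagonal is the length of the longest common subsequence of these substrings that uses only the labels of $U$ and $V$.

\begin{lemma}\label{lem:tile}
Let $U,V$ be tiles, possibly relabeled, with labels $a,b$. Let $U_c,V_c$ count their kept copies of a symbol $c$. Then the values of all diagonals sum to at least
\[
U_aV_a+U_bV_b-U_bV_a-24\ell L .
\]
\end{lemma}

\begin{proof}
If $a=b$, then each copy of $a$ ends a slot. Each of the $U_aV_a$ pairs of such slots lies on one diagonal and gives a match there. So assume $a\ne b$.

\emph{Two binary words.} Scan $U$. At each position, write $b$ if it holds a kept $b$, and then write $a$ if it is marked. Call the result $\tilde U$. An $a$ written at a position that does not hold $a$ is a \emph{dummy}. Define $\tilde V$ from $V$ in the same way, with $a$ and $b$ exchanged. Let $n_U,n_V$ be the numbers of slots. Then $\tilde U$ has $n_U$ copies of $a$ and $U_b$ of $b$, while $\tilde V$ has $n_V$ copies of $b$ and $V_a$ of $a$.

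\emph{The grid function.} Define a forward walk and a backward walk by $r_0=0$, $w_{|\tilde V|}=0$ and
\[
r_i=\begin{cases}r_{i-1}+1&\tilde U_i=b\\ (r_{i-1}-1)_+&\tilde U_i=a,\end{cases}
\qquad
w_{j-1}=\begin{cases}w_j+1&\tilde V_j=a\\ (w_j-1)_+&\tilde V_j=b.\end{cases}
\]
A complete grain contributes at least as many $a$'s as $b$'s to $\tilde U$. So in any substring of $\tilde U$, the $b$'s outnumber the $a$'s by at most $2\ell$. Hence $r_i\le2\ell$, and likewise $w_j\le2\ell$. Put
\[
F(i,j)=\#\{i'\le i:\tilde U_{i'}=a\}-\#\{j'\le j:\tilde V_{j'}=b\}+\max(r_i,w_j).
\]
Directly from the definitions,
\[
F(i,j)-F(i-1,j)=\begin{cases}\one[r_{i-1}\le w_j]&\tilde U_i=a\\ \one[r_{i-1}\ge w_j]&\tilde U_i=b,\end{cases}
\qquad
F(i,j-1)-F(i,j)=\begin{cases}\one[r_i\le w_j]&\tilde V_j=a\\ \one[r_i\ge w_j]&\tilde V_j=b.\end{cases}
\]
Thus $F$ is nondecreasing in $i$ and nonincreasing in $j$. Moreover, $F(i,j)=F(i-1,j-1)$ whenever $\tilde U_i=\tilde V_j$.

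Call a pair $(i,j)$ \emph{selected at level $z$} if $\tilde U_i=\tilde V_j$, $F(i,j)=z$ and $F(i,j-1)=z+1$. The pairs selected at one level increase strictly in both coordinates. Otherwise two distinct ones would satisfy $i\le i'$ and $j\ge j'$. If $i<i'$, then $z=F(i'-1,j'-1)\ge F(i,j-1)=z+1$. If $j>j'$, then $z=F(i',j')\ge F(i,j-1)=z+1$. Both are impossible.

\emph{Counting selected pairs.} Fix $j$ with $\tilde V_j=a$. The increments $F(i,j-1)-F(i-1,j-1)$ sum to at least $n_U$. A unit increment at an $a$ is a selected pair. A unit increment at a $b$ requires $r_{i-1}>w_j$.

Next fix $i$ with $\tilde U_i=b$. The decrements $F(i,j-1)-F(i,j)$ sum to at least $n_V$. A unit decrement at a $b$ is a selected pair. A unit decrement at an $a$ requires $r_{i-1}<w_j$.

Each of the $U_bV_a$ pairs with $\tilde U_i=b$ and $\tilde V_j=a$ satisfies at most one of these two strict inequalities. So at least $n_UV_a+U_bn_V-U_bV_a$ pairs are selected. At most $(n_U-U_a)V_a+U_b(n_V-V_b)$ of them involve a dummy. This leaves at least $U_aV_a+U_bV_b-U_bV_a$ genuine matches.

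\emph{Placing them on diagonals.} If a pair selected at level $z$ comes from slots $s$ and $s'$, then $z=F(i-1,j-1)$ gives $z-2\ell\le s-s'\le z$. The pair therefore lies within the two substrings of diagonal $z$, unless it uses one of the last $2\ell$ slots of $U$ or the first $2\ell$ slots of $V$. Each of these two sets of slots produces at most $6\ell$ letters, and $|\tilde U|,|\tilde V|\le2L$. So at most $24\ell L$ pairs are lost.
\end{proof}

Now take two $\Lambda$-windows $W,W'$ and pair their slots in order. Cutting this pairing at all tile boundaries of either window divides it into \emph{stretches}. Let $\Base(W,W',\pi)$ be the sum of the values of those stretches that are entire diagonals, after $W'$ is relabeled by $\pi$. Clearly $\Base\le\LCS(W,\pi W')$.

\begin{lemma}\label{lem:base}
For $h^2\ell\le\Lambda\le hB$ and independent random $\Lambda$-windows,
\[
\frac{\E\,\Base}{\Lambda}\ \ge\ \frac1{t^2}\Bigl(\gamma m-\frac{(m-\eta)^2}{q-1}-\frac{2mf}{q}-O(1/h)\Bigr).
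\]
\end{lemma}

\begin{proof}
Take two independent random tiles and relabel the second by $\pi$. Kept symbols other than the label have average frequency $1-m-f$. The two labels coincide with probability $1/q$. By $2$-transitivity, the expectation of $(U_aV_a+U_bV_b-U_bV_a)/L^2$ is
\[
\frac{m^2}{q}+\frac{2m(1-m-f)}{q}-\frac{(1-m-f)^2}{q(q-1)}\ \ge\ \frac{2m-m^2}{q}-\frac{(1-m)^2}{q(q-1)}-\frac{2mf}{q}.
\]
Using $\gamma=2(1-\eta)/(q-1)$, the first two terms on the right equal $\gamma m-(m-\eta)^2/(q-1)$.

There are $(n/L)^2$ pairs of tiles and $(tn)^2$ pairs of windows. Each diagonal is a stretch of at least $\Lambda-L\ge(1-1/h)\Lambda$ pairs of windows. Lemma~\ref{lem:tile} now gives the claim.
\end{proof}

\section{A More Global Matching Strategy}\label{sec:global}

In this section $\Lambda$ ranges over the powers of two from $\Lambda_0=h^2\ell$ to $\Lambda_1=hB$. By Lemma~\ref{lem:scale}, there are $O(\lambda^8\ln q)$ of them. We show that one of them satisfies Theorem~\ref{thm:marking}.

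\subsection{The Gain from Common Symbols}

For a $\Lambda$-window $W$, let $N_c(W)$ count all copies of $c$ in $W$. Define the \emph{share} of $c$ and the \emph{cost} of $W$ by
\[
x_c=\min\Bigl(1,\frac{N_c(W)}{\Lambda}\Bigr),\qquad \theta=\frac{2|W|}{(q-1)\Lambda}.
\]
For a random window, $\E\theta=2/((q-1)t)$. A symbol is \emph{active} if it is among the $k$ most frequent symbols of $W$ and $x_c\ge\lambda\theta$. Let $A$ be the set of active symbols.

A \emph{label slot} is a slot whose last symbol equals the label of its region. Let $\mu$ be the fraction of the slots of $W$ that are label slots with an active label. Note that $\mu\le\sum_{c\in A}x_c$.

Put $\zeta=k^2/(q-1)$, so that $\zeta+1/\lambda\le\xi$. For a random $\Lambda$-window and $\sigma\in[0,1]$, define
\[
G(\sigma)=\E\,\#\{c\in A:\theta<\sigma<(1-\zeta)x_c\},
\]
\[
Q=\int_0^1(G(\sigma)-1)^2\,d\sigma,\qquad D=\E\sum_{c\in A}x_c,\qquad \omega=1-\E\mu .
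\]
These quantities depend on $\Lambda$. An active symbol contributes an interval of length at least $(1-\xi)x_c$ to $G$. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{eq:D}
(1-\xi)D\le\int_0^1G\le1+\sqrt Q .
\end{equation}

\begin{lemma}\label{lem:window}
For independent random $\Lambda$-windows,
\[
\E\,\LCS(W,\pi W')\ \ge\ \E\,\Base+\frac{\Lambda}{q}\,(Q-2\xi D-\omega).
\]
\end{lemma}

\begin{proof}
Fix $W$ and $W'$, and use primes for the quantities of $W'$ before relabeling. For $c\in A$ and $d\in A'$, let $\mathcal E_{cd}$ be the event $\pi(d)=c$. It has probability $1/q$. When it occurs, matching only the symbol $c$ gives at least $\Lambda\min(x_c,x'_d)$ matches.

\emph{What is given up.} We bound $\Base$ conditionally on $\mathcal E_{cd}$. Consider a stretch with labels $a$ in $W$ and $b$ in $W'$, before relabeling. Let $n_c,n'_d$ count the copies of $c$ and $d$ on its two sides. The symbol $c$ can be matched in this stretch only if $a=c$ or $b=d$, and then at most $\min(n_c,n'_d)$ times. Let $\Lambda o_{cd}$ be the sum of this minimum over all stretches with $a=c$ or $b=d$.

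If $a\ne c$, each position of $W'$ is relabeled to $a$ with conditional probability at most $1/(q-1)$. If $b\ne d$, each position of $W$ holds $\pi(b)$ with conditional probability at most $1/(q-1)$. So matches of symbols other than $c$ contribute at most $(|W|+|W'|)/(q-1)$ in expectation. Therefore
\begin{equation}\label{eq:cond}
\E[\Base\mid\mathcal E_{cd}]\le\Lambda\bigl(o_{cd}+\max(\theta,\theta')\bigr).
\end{equation}

Suppose that a stretch has $j$ slots. All copies of a label are marked, so $n_a,n'_b\le j$. The stretch thus contributes at most
\[
\sum_{d\in A'}\min(j,n'_d)+\sum_{c\in A}\min(j,n_c)-\one[a\in A]\,n_a
\]
to $\Lambda\sum_{c,d}o_{cd}$. Here the first sum covers the pairs with $c=a$, and the rest covers those with $c\ne a$ and $d=b$. Summing over the stretches gives
\begin{equation}\label{eq:overlap}
\sum_{c\in A,\,d\in A'}o_{cd}\le\sum_{c\in A}x_c+\sum_{d\in A'}x'_d-\mu .
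\end{equation}

\emph{What is gained.} Put
\[
g_{cd}=(1-\zeta)\min(x_c,x'_d)-\max(\theta,\theta')-o_{cd},
\]
and let $P$ be the set of pairs with $g_{cd}>0$. For $(c,d)\in P$, let $\mathcal E^*_{cd}$ be the event that $\mathcal E_{cd}$ occurs and no other event indexed by $P$ does. Since $|P|\le k^2$, $2$-transitivity gives $\Pr[\mathcal E^*_{cd}]\ge(1-\zeta)/q$. For every $\pi$,
\[
\LCS(W,\pi W')\ge\Base+\sum_{(c,d)\in P}\Bigl(\Lambda\min(x_c,x'_d)\,\one[\mathcal E^*_{cd}]-\Base\cdot\one[\mathcal E_{cd}]\Bigr),
\]
as one sees by considering whether zero, one or more of the events occur. By~\eqref{eq:cond}, the sum has expectation at least $(\Lambda/q)\sum_{c,d}(g_{cd})_+$ over $\pi$.

Finally, $(g_{cd})_++o_{cd}$ is at least the length of the intersection of the intervals $(\theta,(1-\zeta)x_c)$ and $(\theta',(1-\zeta)x'_d)$. Average over the independent windows and use~\eqref{eq:overlap} and~\eqref{eq:D}:
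\[
\E\sum_{c,d}(g_{cd})_+\ \ge\ \int_0^1G^2-2D+1-\omega\ =\ Q+2\int_0^1G-2D-\omega\ \ge\ Q-2\xi D-\omega. \qedhere
\]
\end{proof}

\subsection{Consequences of a Small Gain}

Assume, for a contradiction, that $\E\,\LCS(W,\pi W')<\gamma'\Lambda/t$ for every $\Lambda$ under consideration. Put
\[
\nu=\eta/t,\qquad Z=T/t .
\]
Lemmas~\ref{lem:base} and~\ref{lem:window} then give
\[
Q-2\xi D-\omega\le\frac{q}{q-1}\Bigl(\frac{m-\eta}{t}\Bigr)^2+\frac{q\gamma(t-m)}{t^2}+\frac{2mf}{t^2}+\frac{O(q/h)}{t^2}-q^{-0.01}\nu .
\]
We have $q\gamma\le2$ and $1/t^2=q\nu^2$. By Lemma~\ref{lem:labels},
\begin{equation}\label{eq:small}
\frac{t-m}{t}\le\frac{t-m}{t^2}\le\frac{\nu^2}{q^2}+O(\xi)Z\nu,\qquad \frac ft=O(\xi)Z,\qquad \nu\le1+O(\xi)Z .
\end{equation}
Also $(m-\eta)/t=1-\nu-(t-m)/t$. So for every $\Lambda$,
\begin{equation}\label{eq:master}
Q\le(1-\nu)^2-q^{-0.01}\nu+\omega+2\xi D+O(\xi)(1+Z)^2 .
\end{equation}
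The next two lemmas show that the last three terms are $O(\xi)$.

\begin{lemma}\label{lem:bounded}
Under this assumption, $Z=O(1)$ and $\nu\le1+O(\xi)$. Moreover, $Q=O(1)$ and $D=O(1)$ for every $\Lambda$.
\end{lemma}

\begin{proof}
First take $\Lambda=\Lambda_0$, so that each window has length at most $h^3\ell$. Consider the kept positions that hold one of the $k$ most frequent symbols of their region and lie outside its first and last $h^3\ell$ positions. They make up at least a $T-f-2/h$ fraction of $u$. Each lies in $\Lambda$ windows, all contained in its region.

A window has at most $\Lambda+2\ell$ kept copies of any symbol $c$, and hence at most $\Lambda x_c+2\ell$. The shares of any $k$ symbols sum to at most $\sum_{c\in A}x_c+k\lambda\theta$. Counting incidences between these positions and the $tn$ windows gives
\[
T-f-\frac2h\le t\Bigl(D+k\lambda\,\E\theta+\frac{2k}{h^2}\Bigr).
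\]
Since $tk\lambda\,\E\theta\le2\sqrt q/(q-1)$, we get $T\le tD+f+4\eta$. With~\eqref{eq:small} and~\eqref{eq:D}, this yields $Z=O(1+D)=O(1+\sqrt Q)$.

Substitute this into~\eqref{eq:master}, using $\omega\le1$ and $(1-\nu)^2\le1+O(\xi)Z^2$. We obtain $Q\le O(1)+O(\xi)Q$. So $Q=O(1)$ at $\Lambda_0$, and therefore $Z=O(1)$ and $\nu\le1+O(\xi)$. For any other $\Lambda$, \eqref{eq:master} and~\eqref{eq:D} now give $Q\le O(1)+O(\xi)\sqrt Q$.
\end{proof}

A label can become inactive when its share is diluted in a long window. To get there, its share must pass through a range of small values. Symbols in that range contribute so much to $Q$ that this happens rarely.

\begin{lemma}\label{lem:leak}
Under the same assumption, $\omega=O(\xi)$ for every $\Lambda$.
\end{lemma}

\begin{proof}
Put $s=q^{-1/3}$. For a window, let $J$ be the number of symbols with share at least $s$. If $\lambda\theta\le s$, then at least $\min(k,J)$ of these symbols are active, and each is counted by $G(\sigma)$ for all $\sigma\in(s/4,s/2)$. Since $Q=O(1)$,
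\[
\E\bigl[\one[\lambda\theta\le s]\min(k,J)\bigr]\le1+\sqrt{4Q/s}=O(q^{1/6}).
\]
Call a window \emph{typical} if $\lambda\theta\le s$ and $J\le k$. In a typical window, every symbol of share at least $s$ is active. Lemma~\ref{lem:bounded} gives $t\ge\eta/2$, so $\E\theta=O(\eta)$. By Markov's inequality,
\begin{equation}\label{eq:typical}
\Pr[W\text{ is not typical}]\le\frac{\lambda\,\E\theta}{s}+\frac{O(q^{1/6})}{k}=O(\lambda q^{-1/6}).
\end{equation}

Choose a uniform slot $z$ of $u$, and let $c$ be its last symbol. Let $W_0$ be a uniform $\Lambda_0$-window containing $z$. Obtain $W_{j+1}$ by doubling the number of slots of $W_j$, extending it to the left or to the right with equal probability. Then $W_j$ is a random $2^j\Lambda_0$-window, and $z$ is a uniform slot in it. Let $y_j$ be the share of $c$ in $W_j$. Note that $y_{j+1}\ge y_j/2$.

The window $W_0$ crosses a region boundary with probability at most $1/h$. If it does not, all its label slots end in the same symbol. So
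\[
\Pr[z\text{ is a label slot and }y_0<s]\le s+1/h .
\]
A symbol of share less than $2s$ ends fewer than $2s\Lambda$ slots of a $\Lambda$-window. So for each $j$,
\[
\Pr[s\le y_j<2s]\le\Pr[W_j\text{ is not typical}]+2s\cdot O(q^{1/6})=O(\lambda q^{-1/6}).
\]
If $y_0\ge s>y_j$, then $s\le y_i<2s$ for some $i<j$. Take a union bound over the $O(\lambda^8\ln q)$ scales, and use~\eqref{eq:typical} once more. The probability that $z$ is a label slot whose label is inactive in $W_j$ is then $O(\lambda^9q^{-1/6}\ln q)$. This is $O(\xi)$ because $\lambda^{10}=q^{1/6}$. Finally, $z$ fails to be a label slot with probability $(t-m)/t$, which is $O(\xi)$ by~\eqref{eq:small}.
\end{proof}

\subsection{The Gain Exceeds the Loss}

\begin{proof}[Proof of Theorem~\ref{thm:marking}]
We keep the assumption of the previous subsection and take $\Lambda=\Lambda_1=hB$. By~\eqref{eq:master} and Lemmas~\ref{lem:bounded} and~\ref{lem:leak},
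\begin{equation}\label{eq:upper}
Q\le(1-\nu)^2-q^{-0.01}\nu+O(\xi).
\end{equation}

We now bound $Q$ from below. A window consists of complete aligned intervals of length $B$ and at most $2B$ further positions. Each aligned interval lies in at most $\Lambda$ windows. Hence
\[
\E\max_cx_c\le\frac{\tau(B)}{t}+\frac{2B}{\Lambda}\le\nu+\frac2h .
\]
Let $\psi(x)=x(1-x)$. In every window,
\[
\sum_{c\in A}\psi(x_c)\ge\bigl(1-\max_cx_c\bigr)\mu\ge\mu-\max_cx_c .
\]
The function $\psi$ is $1$-Lipschitz on $[0,1]$ and has derivative $1-2x$. Therefore
\[
\int_0^1G(\sigma)(1-2\sigma)\,d\sigma=\E\sum_{c\in A}\bigl[\psi((1-\zeta)x_c)-\psi(\theta)\bigr]\ge\E\sum_{c\in A}\psi(x_c)-\xi D\ge1-\nu-O(\xi).
\]
Since $\int_0^1(1-2\sigma)\,d\sigma=0$ and $\int_0^1(1-2\sigma)^2\,d\sigma=1/3$, Cauchy--Schwarz bounds the left side by $\sqrt{Q/3}$. As $0<\nu\le1+O(\xi)$, it follows that
\[
Q\ge3(1-\nu)^2-O(\xi).
\]

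Together with~\eqref{eq:upper}, this gives
\[
2(1-\nu)^2+q^{-0.01}\nu=O(\xi).
\]
The left side is at least $q^{-0.01}/2$ for every $\nu>0$, while $\xi=q^{-1/60}\ln q$. This is a contradiction for large $q$. So some $\Lambda\le hB$ has the second property in Theorem~\ref{thm:marking}.
\end{proof}

\section{Codes that Tolerate Relabeling}\label{sec:codes}

It remains to check that the construction of~\cite{BGH} withstands every permutation of the alphabet. We give a short direct analysis.

\begin{theorem}\label{thm:codes}
For every $q\ge2$ and $\eps>0$, there is an explicit family of $q$-ary codes of positive rate in which $\LCS(u,\pi v)\le(\gamma+\eps)|u|$ for all distinct codewords $u,v$ and all permutations $\pi$ of $\Sigma$.
\end{theorem}

\begin{proof}
\emph{The outer code.} By~\cite[Theorem 1.1]{HS}, for all $\delta\in(0,1)$ and $\eps'>0$ there are explicit codes of rate greater than $1-\delta-\eps'$, over an alphabet of constant size, that correct $\delta n$ insertions and deletions. So there are codes of positive rate over some alphabet $\{1,\dots,K\}$ in which distinct codewords of length $n$ have $\LCS$ at most $\eps n/6$.

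\emph{The inner words.} For a rational $\alpha\in(0,1/q)$, put $p=1-(q-1)\alpha$ and $\beta=(1-\alpha/p)/q$. At $\alpha=\gamma/2$ these formulas give $p=\eta$ and $\beta=\gamma/2$. So we can choose $\alpha$ with $2\max(\alpha,\beta)\le\gamma+\eps/3$. Let $M\ge18q/\eps$ be an integer such that $\alpha M$ is an integer, and put $L=qM^{2K}$.

For $1\le i\le K$, the word $g_i$ has length $L$ and consists of \emph{phases} of length $M^{K+i}$. The phases are labeled $1,2,\dots,q$ cyclically. A phase with label $a$ repeats a pattern of length $M^{K+1-i}$ that has one run of each symbol. The run of $a$ takes a fraction $p$ of the pattern, and every other run takes a fraction $\alpha$.

We claim that if $i>j$, $U$ is a substring of $g_i$ and $V$ is a substring of $\pi g_j$, then
\begin{equation}\label{eq:inner}
\LCS(U,V)\le\alpha|U|+\beta|V|+3qL/M .
\end{equation}
Cut a common subsequence at the phase boundaries of $g_i$ and the run boundaries of $\pi g_j$. This gives at most $2qL/M^{K+1-j}$ parts, each of which uses a single symbol. Suppose that a part has length $z$ and spans $w$ positions of a phase with label $a$. If its symbol is not $a$, then $z\le\alpha w+M^{K+1-i}$. If its symbol is $a$, then $z\le pw+M^{K+1-i}$, and hence
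\[
z\le\alpha w+M^{K+1-i}+(1-\alpha/p)z .
\]
Over all parts, the terms $\alpha w+M^{K+1-i}$ sum to at most $\alpha|U|+2qL/M$.

A substring of $\pi g_j$ of length $w$ has at most $w/q+qM^{K+j}$ copies of any symbol. The $L/M^{K+i}$ phases of $g_i$ are matched into disjoint substrings of $V$. So the parts that use the label of their phase have total length at most $|V|/q+qL/M$. This proves~\eqref{eq:inner}. For $i<j$, apply $\pi^{-1}$ and exchange the two words.

\emph{Concatenation.} Replace each symbol $i$ of an outer codeword by $g_i$. The rate stays positive. Take a common subsequence of $u$ and $\pi v$, for distinct codewords $u,v$. Cut it at the boundaries of the inner words. This gives at most $2n$ parts, each joining an outer position of $u$ to one of $v$.

By~\eqref{eq:inner}, the parts that join different outer symbols have total length at most
\[
2\max(\alpha,\beta)nL+6qnL/M\le(\gamma+2\eps/3)nL .
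\]
The parts that join equal outer symbols are the edges of a bipartite graph without crossings. Any matching in this graph is a common subsequence of the outer codewords. So the endpoints of a maximal matching are at most $\eps n/3$ outer positions, and they meet every edge. These parts therefore have total length at most $\eps nL/3$.
\end{proof}

\appendix
\section{Precise Scope of the Results}

The abstract and introduction state the upper bounds without the convention introduced in Section~\ref{sec:reduction}, and they must be read with it. For large $q$ and any $2$-transitive $\Gamma$, the paper proves exactly the following.
\begin{enumerate}
\item \textbf{Spread codes} (Definition~\ref{def:spread}). The zero-rate threshold for insertions, deletions and one relabeling from $\Gamma$ lies between $1-2/(q+\sqrt q)$ and $1-2/(q+\sqrt q+q^{0.49})$. Theorem~\ref{thm:lcs} holds for these codes with $\pi$ uniform; the alternative in~\eqref{eq:lazy} is not used.
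\item \textbf{Arbitrary codes, one relabeling.} The threshold lies between $1-2/(q+\sqrt q)$ and $1-2/(q+(3+o(1))\sqrt q)$. This upper bound also holds on the ordinary channel for all $\Gamma$-invariant codes. The constant $1$ in front of $\sqrt q$ is not proved for codes that are not spread.
\item \textbf{Arbitrary codes, no relabeling and no symmetry.} No new upper bound is proved.
\end{enumerate}

\end{document}
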